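\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Assumption}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A random-supply price model without convexity in the state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a market where agents store and trade a commodity with a random supply, and the price must balance supply and demand. Gomes, Gutierrez, and Ribeiro proved that such a price exists for finitely many agents with convex costs. Here, we remove the convexity in the state. For a continuum of agents, we construct an equilibrium adapted to the given noise, and we show that the price is unique for differentiable costs. For $N$ agents, we characterize the costs for which an exact equilibrium always exists. For smooth non-convex costs, we find optimal controls whose mean excess demand is of order $1/N$, and this order cannot be improved. We also obtain sharp rates for the convergence of the price as $N\to\infty$. Finally, we show that the existence theorem fails for three commodities.
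\end{abstract}

\maketitle

\section{Introduction}

Price formation models describe how a price emerges from the decisions of many small traders. A typical example is a grid where households own batteries and power comes from wind or sunlight. Mean-field games (MFGs) treat this situation in two ways. The price may be a prescribed function of the demand, or it may be an unknown fixed by a balance condition. We follow the second way, in the form proposed by Gomes and Sa\'ude \cite{GS}. We are interested in a random supply and in costs that are not convex in the stored quantity, as happens when an agent has two preferred storage levels.

Gomes, Gutierrez, and Ribeiro studied a random supply in \cite{GGR1} for linear-quadratic data, and in \cite{GGR2} for $N$ agents. Theorem 1.1 of \cite{GGR2} gives a price when the Lagrangian $L(x,v)$ and the terminal cost are convex and $C^1$, under coercivity and growth conditions. It gives uniqueness when $L$ is uniformly convex in $v$. One of the growth conditions is $L(x,v)\le C(1+v^2)$. A convex function on $\R$ that is bounded above is constant, so that theorem only covers Lagrangians independent of $x$. The limit $N\to\infty$ is discussed in \cite{GGR2} for linear-quadratic data, and the general case is left aside. Fujii and Takahashi \cite{FT1,FT2} proved existence, uniqueness, and strong convergence as $N\to\infty$ in a model with several assets and idiosyncratic noise, two features that our theorems do not include. Their costs are quadratic in the trading rate and convex in the state.

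Several works bear on the non-convex case. Ashrafyan, Bakaryan, Gomes, and Gutierrez \cite{ABGG1} wrote the deterministic model as a convex problem for the cumulative distribution function of the agents. In \cite{ABGG2}, they formulated its random version and solved it numerically. Their observation underlies our existence proof. For a deterministic supply, \cite{WFN} computes the price from a functional that is convex whether or not the costs are. With common noise, compactness methods generally give equilibria on an enlarged probability space, and adaptedness is then deduced from uniqueness \cite{CDL}. Adapted solutions of first-order MFGs with monotone coupling functions were constructed in \cite{CS}. We use neither uniqueness nor smoothness to obtain adaptedness.

The convexifying effect of a large population goes back to Aumann \cite{Au}. For finite populations, the Shapley--Folkman lemma gives approximate equilibria \cite{St} and bounds on the duality gap \cite{AE}, with errors that grow with the number of goods. In our market, there is one good for each time and state of the world, so those bounds give no information. For smooth aggregate costs, \cite{BLOPW} obtains a dimension-free gap of order $1/N$ by random sampling, and \cite{LP} proves that the dual solution is H\"older continuous in the distribution of the agents. In our model, the order of the real line gives a gap of order $1/N^2$ and Lipschitz continuity in the Kolmogorov distance.

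We now describe the model. Fix $T>0$, $1<p<\infty$, and $q=p/(p-1)$. Let $(\Omega,\F,(\F_t),\mathbb P)$ satisfy the usual conditions, with $\F$ countably generated up to null sets. The Brownian setting of \cite{GGR2} is an example. Let $\Hh^p$ be the space of progressively measurable processes with $\|v\|_p^p=\E\int_0^T|v_t|^pdt<\infty$, and write $\langle\varpi,v\rangle=\E\int_0^T\varpi_tv_t\,dt$. An agent who starts with $x\in\R$ units and trades at the rate $v\in\Hh^p$ has trajectory and cost
\[
X_t=x+\int_0^tv_s\,ds,\qquad J(x,v)=\E\Big[\int_0^TL(X_t,v_t)\,dt+\Psi(X_T)\Big].
\]
Given a price $\varpi\in\Hh^q$, we call $v$ (or $X$) \emph{optimal at $(x,\varpi)$} if $J(x,v)<\infty$ and $v$ minimizes $J(x,\cdot)+\langle\varpi,\cdot\rangle$ over $\Hh^p$. The \emph{regret} of a control is the amount by which it exceeds the infimum of this functional. For $p=2$, the next problem is that of \cite{GGR2}.

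\begin{problem}\label{P1}
Given a supply $Q\in\Hh^p$ and $x^1\le\dots\le x^N$, find $\varpi\in\Hh^q$ and controls $v^i$, optimal at $(x^i,\varpi)$, such that $\frac1N\sum_{i=1}^Nv^i=Q$.
\end{problem}

For a continuum of agents, let $m$ be a probability measure on $\R$ with finite $p$-th moment. The agent with label $a\in(0,1)$ starts at the quantile $\xi(a)=\min\{y:m((-\infty,y])\ge a\}$. An \emph{allocation} is a family $\bv=(v^a)\in L^p((0,1);\Hh^p)$. Its trajectories, demand, and cost are
\[
X^a_t=\xi(a)+\int_0^tv^a_s\,ds,\qquad \bar\bv=\int_0^1v^a\,da,\qquad \J[\bv]=\int_0^1J(\xi(a),v^a)\,da.
\]
It is \emph{ordered} if $X^a\le X^b$ for all $a<b$ in a set of labels of full measure.

\begin{problem}\label{P2}
Given $Q\in\Hh^p$ and $m$, find $\varpi\in\Hh^q$ and an allocation $\bv$ of finite cost such that $\bar\bv=Q$ and $v^a$ is optimal at $(\xi(a),\varpi)$ for a.e.\ $a$.
\end{problem}

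Agents with equal holdings may act differently, but each control is adapted to the given filtration. The least cost of absorbing the supply is
\begin{equation}\label{eq:V}
V(Q)=\inf\{\J[\bv]:\ \bar\bv=Q\}.
\end{equation}
Our assumptions are listed in Section \ref{sec:ass}. Assumption \ref{A1} asks for lower semicontinuity, and for convexity and coercivity in $v$. Assumptions \ref{A2}, \ref{A3}, and \ref{A4} concern growth, first derivatives, and second derivatives, respectively. None of them requires convexity in $x$.

\begin{theorem}\label{T1}
Suppose that Assumption \ref{A1} holds.
\begin{enumerate}
\item[(i)] The function $V$ is convex and lower semicontinuous. If $V(Q)<\infty$, an ordered allocation attains \eqref{eq:V}. A pair $(\varpi,\bv)$ solves Problem \ref{P2} if and only if $V(Q)<\infty$, $\bv$ attains \eqref{eq:V}, and $-\varpi\in\partial V(Q)$.
\item[(ii)] Problem \ref{P2} has a solution if and only if $V(Q)<\infty$ and, for some $\ell\ge0$,
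\begin{equation}\label{eq:calm}
V(Q')\ge V(Q)-\ell\|Q'-Q\|_p\quad\text{for all }Q'\in\Hh^p.
\end{equation}
This holds on a dense subset of $\{V<\infty\}$. Under Assumption \ref{A2}, it holds for every $m$ and every $Q$.
\item[(iii)] Under Assumption \ref{A3}, there is at most one price. Under Assumption \ref{A4}, if $m$ has no atoms, the allocation is also unique.
\end{enumerate}
\end{theorem}

For $N$ agents, set $m_N=\frac1N\sum_i\delta_{x^i}$, and let $e=\frac1N\sum_iv^i-Q$ denote the mean excess demand. The constants $C$ below depend only on $T$, $p$, $L$, and $\Psi$.

\begin{theorem}\label{T2}
Suppose that Assumption \ref{A1} holds.
\begin{enumerate}
\item[(i)] Every price for Problem \ref{P1} is a price for Problem \ref{P2} with $m=m_N$. The converse holds if each $J(x^i,\cdot)$ is convex. Under Assumption \ref{A3}, Problem \ref{P1} has at most one price.
\item[(ii)] Under Assumption \ref{A2}, Problem \ref{P1} is solvable for all $N$, all initial holdings, and all $Q$ if and only if $J(x,\cdot)$ is convex for every $x$.
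\item[(iii)] Under Assumption \ref{A2}, let $\varpi$ be a price for Problem \ref{P2} with $m=m_N$, and let $M=1+\|Q\|_p+\max_i|x^i|$. There are controls $v^i$, optimal at $(x^i,\varpi)$, with
\[
\Big\|\sup_{t\le T}\Big|\int_0^te_s\,ds\Big|\Big\|_{L^p(\Omega)}\le\frac{CM}N.
\]
Under Assumption \ref{A4}, they also satisfy $\|e\|_2\le CM/N$, and the controls $v^i-e$, which clear the market exactly, have regret at most $CM^2/N^2$ each.
\item[(iv)] The last two rates are optimal. There are costs satisfying Assumptions \ref{A1}--\ref{A4} such that, for $Q=0$, $x^i=0$, and odd $N$, every price and every choice of controls give $2r+6\|e\|_2^2\ge N^{-2}$, where $r$ is the mean regret.
\end{enumerate}
\end{theorem}

Under Assumptions \ref{A1} and \ref{A4}, Problem \ref{P2} has exactly one price, which we denote by $\varpi[m,Q]$. By Theorem \ref{T2}, $\varpi[m_N,Q]$ is the price for Problem \ref{P1} whenever that problem is solvable. Let $|m|_p^p=\int|x|^pdm$, let $W_p$ be the Wasserstein distance, and let $d_K(m,m')=\sup_y|(m-m')((-\infty,y])|$.

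\begin{theorem}\label{T3}
Suppose that Assumptions \ref{A1} and \ref{A4} hold.
\begin{enumerate}
\item[(i)] The price is continuous in the data:
\begin{align*}
\|\varpi[m,Q]-\varpi[m,Q']\|_2&\le C\|Q-Q'\|_2,\\
\|\varpi[m,Q]-\varpi[m',Q]\|_2^2&\le C(1+\|Q\|_2+|m|_2+|m'|_2)\,W_2(m,m').
\end{align*}
\item[(ii)] If $m$ and $m'$ are supported in $[-R,R]$, then
\[
\|\varpi[m,Q]-\varpi[m',Q]\|_2\le C(1+\|Q\|_2+R)\,d_K(m,m').
\]
In particular, $\varpi[m_N,Q]\to\varpi[m,Q]$ at the rate $1/N$ if $x^i=\xi(a_i)$ with $\frac{i-1}N<a_i<\frac iN$.
\item[(iii)] If $m_N$ is the empirical measure of $N$ independent samples from $m$, and $\mathbf E$ is the expectation over the sample, then
\[
\mathbf E\,\|\varpi[m_N,Q]-\varpi[m,Q]\|_2^2\le \frac CN(1+\|Q\|_2+|m|_2)^2.
\]
\end{enumerate}
The rates in \textup{(ii)} and \textup{(iii)} are optimal.
\end{theorem}

Section \ref{sec:ass} contains the assumptions, and Section \ref{sec:agent} treats a single agent. We prove Theorems \ref{T1}, \ref{T2}, and \ref{T3} in Sections \ref{sec:cont}, \ref{sec:N}, and \ref{sec:conv}, respectively. In Section \ref{sec:ex}, we solve the model with polynomial costs of any degree, and we give counterexamples to several extensions of Theorem \ref{T1}.

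\section{Assumptions and notation}\label{sec:ass}

The first assumption is in force in Sections \ref{sec:agent}--\ref{sec:conv}. It allows infinite costs, and hence limits on the storage capacity and on the trading rate.

\begin{hyp}\label{A1}
The functions $L:\R^2\to[0,\infty]$ and $\Psi:\R\to[0,\infty]$ are lower semicontinuous, $L(x,\cdot)$ is convex for each $x$, and $L(x,v)\ge\alpha|v|^p-\beta$ for some $\alpha>0$ and $\beta\ge0$.
\end{hyp}

The next condition ensures that every supply can be absorbed at a finite cost.

\begin{hyp}\label{A2}
$L(x,v)\le C(1+|x|^p+|v|^p)$ and $\Psi(x)\le C(1+|x|^p)$.
\end{hyp}

For the uniqueness of the price, we use a condition that allows exponential growth.

\begin{hyp}\label{A3}
The functions $L$ and $\Psi$ are finite and $C^1$, with $|DL|\le C(1+|x|^p+L)$ and $|\Psi'|\le C(1+|x|^p+\Psi)$.
\end{hyp}

The last condition, together with Assumption \ref{A1}, implies the previous two.

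\begin{hyp}\label{A4}
We have $p=2$, the functions $L$ and $\Psi$ are finite and $C^1$, $DL$ and $\Psi'$ are Lipschitz with constant $K$, and $v\mapsto L(x,v)-\frac\theta2v^2$ is convex for some $\theta>0$ and all $x$.
\end{hyp}

\begin{remark}
Assumptions 1--5 of \cite{GGR2} imply our Assumptions \ref{A1}--\ref{A3} with $p=2$, and they make $J(x,\cdot)$ convex. Thus, Theorem \ref{T2} contains the existence statement of \cite[Theorem 1.1]{GGR2}, and it shows that the price is unique without uniform convexity. Adding uniform convexity in that setting makes $J(x,\cdot)$ strictly convex, so the controls are then unique too.
\end{remark}

The space $\Hh^p$ is separable and reflexive, with dual $\Hh^q$. By Fatou's lemma, $J$ is lower semicontinuous on $\R\times\Hh^p$. We use jointly measurable versions of allocations. Inequalities between trajectories hold almost surely for all $t$. If $\xi$ and $\xi'$ are the quantile functions of $m$ and $m'$, then $W_p(m,m')=\|\xi-\xi'\|_{L^p(0,1)}$. We also use three classical theorems.

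\begin{itemize}
\item (Ioffe \cite{Io}.) Let $f:\R^2\to[0,\infty]$ be lower semicontinuous, and convex in the second variable. On a finite non-atomic measure space, if $y_n\to y$ in measure and $w_n\to w$ weakly in $L^1$, then $\int f(y,w)\le\liminf\int f(y_n,w_n)$.
\item (Br{\o}ndsted--Rockafellar \cite{BR}.) A proper lower semicontinuous convex function on a Banach space has a subgradient on a dense subset of its domain.
\item (Jankov--von Neumann \cite[Theorems 18.1 and 21.10]{Ke}.) If $S$ is a Polish space and $B\subset(0,1)\times S$ is Borel, the projection of $B$ on $(0,1)$ is Lebesgue measurable and is the domain of a Lebesgue measurable map with graph in $B$.
\end{itemize}

\section{The optimization problem for one agent}\label{sec:agent}

In this section, the price is given. We begin with the first-order condition, which extends the one in \cite[Section 3]{GGR2}. It shows that a single optimal control determines the price.

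\begin{proposition}\label{prop:foc}
Under Assumption \ref{A3}, if $v$ is optimal at $(x,\varpi)$, then
\begin{equation}\label{eq:foc}
\varpi=-L_v(X,v)-P,\quad\text{where}\quad P_t=\E\Big[\Psi'(X_T)+\int_t^TL_x(X_s,v_s)\,ds\,\Big|\,\F_t\Big].
\end{equation}
\end{proposition}

\begin{proof}
The function $g=1+|x|^p+L$ satisfies $|Dg|\le Cg$. Hence, $|DL(z+z')|\le Ce^{C|z'|}g(z)$ for $z,z'\in\R^2$. Moreover, $g(X,v)$ is integrable because $J(x,v)<\infty$. The same reasoning applies to $\Psi$. Let $h$ be bounded and progressively measurable, and set $H_t=\int_0^th_s\,ds$. By dominated convergence and Fubini's theorem,
\[
\frac d{d\epsilon}J(x,v+\epsilon h)\Big|_{\epsilon=0}=\E\Big[\int_0^T(L_xH_t+L_vh_t)\,dt+\Psi'(X_T)H_T\Big]=\E\int_0^T(L_v+P_t)h_t\,dt.
\]
By optimality, this equals $-\langle\varpi,h\rangle$ for every such $h$.
\end{proof}

Next, we show that the demand must react to a change in the price. This uses an upper bound on the second derivatives of the costs, and no convexity in $x$.

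\begin{proposition}\label{prop:demand}
Under Assumption \ref{A4}, let $\Lambda=K(1+T+T^2)$. If $v$ is optimal at $(x,\varpi)$, then
\begin{equation}\label{eq:upper}
J(x,v+h)+\langle\varpi,h\rangle\le J(x,v)+\tfrac\Lambda2\|h\|_2^2\quad\text{for all }h\in\Hh^2.
\end{equation}
If, in addition, $v'$ is optimal at $(x',\varpi')$, then
\begin{equation}\label{eq:demand}
\tfrac1\Lambda\|\varpi-\varpi'\|_2^2\le\langle\varpi-\varpi',v'-v\rangle+C\Gamma|x-x'|,
\end{equation}
where $\Gamma=1+|x|+|x'|+\|v\|_2+\|v'\|_2+\|\varpi-\varpi'\|_2$.
\end{proposition}

\begin{proof}
Taylor's formula, \eqref{eq:foc}, and the bound $\E H_t^2\le T\|h\|_2^2$ give \eqref{eq:upper}. Now, take $h=(\varpi-\varpi')/\Lambda$. Since $L_x$ and $\Psi'$ grow at most linearly, $|J(x',v+h)-J(x,v+h)|\le C\Gamma|x-x'|$. The optimality of $v'$ and \eqref{eq:upper} then yield
\begin{align*}
J(x',v')+\langle\varpi',v'\rangle&\le J(x',v+h)+\langle\varpi',v+h\rangle\\
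&\le J(x,v)+\langle\varpi',v\rangle-\tfrac1{2\Lambda}\|\varpi-\varpi'\|_2^2+C\Gamma|x-x'|.
\end{align*}
Exchanging the roles of the two agents and adding, we obtain \eqref{eq:demand}.
\end{proof}

The last result of this section adapts a classical semiconcavity argument; see \cite{CS} for the use of semiconcavity in the presence of common noise.

\begin{proposition}\label{prop:cross}
Under Assumption \ref{A4}, fix $\varpi\in\Hh^2$. Almost surely, two optimal trajectories with different initial points never meet. Moreover, there are at most countably many $x$ with more than one optimal control at $(x,\varpi)$.
\end{proposition}

\begin{proof}
Let $v$ and $w$ be optimal at $(x,\varpi)$ and $(y,\varpi)$, with trajectories $X$ and $Y$. Let $P^X$ and $P^Y$ be given by \eqref{eq:foc}, and set $D=Y-X$. Fix $t$ and $B\in\F_t$, and let the two agents exchange their controls on $(t,T]\times B$. There, their trajectories become $Y_s-D_t$ and $X_s+D_t$. The sum of the price terms does not change, so optimality and Taylor's formula give
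\[
0\le\E\big[1_B\big(D_t(P^X_t-P^Y_t)+K(1+T)D_t^2\big)\big].
\]
By \eqref{eq:foc}, $P^X-P^Y=L_v(Y,w)-L_v(X,v)$. Since $t$ and $B$ are arbitrary,
\[
D\,\big(L_v(X,w)-L_v(X,v)\big)\ge-K(2+T)D^2\quad\text{a.e.}
\]
Where $D(w-v)<0$, the left-hand side is at most $\theta D(w-v)$. Hence, $D\dot D\ge-\kappa D^2$ a.e., with $\kappa=K(2+T)/\theta$. It follows that $|D_t|\ge e^{-\kappa t}|y-x|$.

If $X\ne\tilde X$ are optimal at $(x,\varpi)$, the open interval with endpoints $\E\int_0^TX_t\wedge\tilde X_t\,dt$ and $\E\int_0^TX_t\vee\tilde X_t\,dt$ is not empty. By the first part, intervals obtained from different points $x$ are disjoint. Thus, there are at most countably many such points.
\end{proof}

\section{The continuum problem}\label{sec:cont}

Minimizing sequences for \eqref{eq:V} have no strong compactness in $\omega$, and weak convergence is not enough to pass to the limit in a non-convex cost. Therefore, we average distribution functions instead of controls, and we recover adapted trajectories as quantiles.

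A \emph{population} is a Borel probability measure $\mu$ on $\R\times\Hh^p$ with $\int(|x|^p+J)\,d\mu<\infty$. Its \emph{initial law} is its first marginal, its \emph{demand} is $\int v\,d\mu$, and its \emph{cost} is $\int J\,d\mu$. The demand is well defined by coercivity, and all three are affine in $\mu$. An allocation of finite cost defines a population, namely the law of $a\mapsto(\xi(a),v^a)$. The next lemma, an elementary form of monotone rearrangement, goes in the opposite direction.

\begin{lemma}\label{lem:sort}
Let $\mu=\sum_{k=1}^n\lambda_k\delta_{(x^k,v^k)}$ be a population with trajectories $X^k$, and set
\[
F_\mu(t,\omega,y)=\sum_k\lambda_k1_{\{X^k_t(\omega)\le y\}},\qquad Y^a_t(\omega)=\min\{y:F_\mu(t,\omega,y)\ge a\}.
\]
Then, the processes $Y^a$ are the trajectories of an ordered allocation with the same initial law, demand, and cost as $\mu$.
\end{lemma}

\begin{proof}
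We have $Y^a=\min_S\max_{k\in S}X^k$, where $S$ ranges over the sets with $\sum_{k\in S}\lambda_k\ge a$. Thus, $Y^a$ is adapted and absolutely continuous, and $a\mapsto Y^a$ is a non-decreasing step function. Set $w^a_t=v^k_t$, where $k$ is the least index with $X^k_t=Y^a_t$. Then, $w^a\in\Hh^p$.

Two absolutely continuous functions have the same derivative a.e.\ on the set where they agree. Hence, for a.e.\ $(t,\omega)$, we have $\dot Y^a_t=w^a_t$, and $v^k_t=v^l_t$ whenever $X^k_t=X^l_t$. For every $t$, the map $a\mapsto Y^a_t$ has law $\sum_k\lambda_k\delta_{X^k_t}$. Therefore, for a.e.\ $(t,\omega)$, the map $a\mapsto(Y^a_t,w^a_t)$ has law $\sum_k\lambda_k\delta_{(X^k_t,v^k_t)}$. The result follows by integration.
\end{proof}

\begin{remark}\label{rem:lattice}
If $X$ and $Y$ are optimal at $(x,\varpi)$ and $(y,\varpi)$, then $X\wedge Y$ and $X\vee Y$ are optimal at $(x\wedge y,\varpi)$ and $(x\vee y,\varpi)$. Indeed, by the lemma with two equal weights, both pairs have the same total cost, including the price terms. This argument is familiar from Aubry--Mather theory.
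\end{remark}

\begin{proposition}\label{prop:compact}
Let $\mu_n$ be populations whose initial laws converge to $m$ in $W_p$, whose demands converge to $Q$ in $\Hh^p$, and whose costs converge to $c<\infty$. Then, there is an ordered allocation $\bv$ for $m$ with $\bar\bv=Q$ and $\J[\bv]\le c$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $n$, and consider the empirical measures of an independent sample from $\mu_n$. Their initial laws, demands, and costs converge almost surely to those of $\mu_n$, by the strong law of large numbers in $\R$ and in the separable space $\Hh^p$. For the initial laws, recall that weak convergence and convergence of the $p$-th moments imply convergence in $W_p$. Thus, we may assume that each $\mu_n$ has finite support.

\emph{Step 2.} Let $\tau=dt+\delta_T$ on $[0,T]$, and let $\gamma=dy/(1+y^2)$ on $\R$. The functions $F_{\mu_n}$ are bounded in $L^2(\tau\otimes\mathbb P\otimes\gamma)$. By weak compactness and Mazur's lemma, there are finite convex combinations $\nu_n$ of $\mu_n,\mu_{n+1},\dots$ such that $F_{\nu_n}$ converges strongly in this space. Since $W_p^p(\cdot,m)$ is convex, the sequence $\nu_n$ still satisfies the hypotheses.

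Let $\bw_n$ be the allocation given by Lemma \ref{lem:sort} for $\nu_n$, with trajectories $Y_n$. Because $Y_n^a\le y$ exactly when $a\le F_{\nu_n}(y)$, Fubini's theorem gives, for each $(t,\omega)$,
\[
\int_0^1|\arctan Y^a_n-\arctan Y^a_k|\,da=\int_\R|F_{\nu_n}-F_{\nu_k}|\,d\gamma.
\]
Hence, $\arctan Y_n$ is a Cauchy sequence in $L^1(da\otimes\tau\otimes\mathbb P)$. Along a subsequence, $Y_n$ converges a.e.\ in $[-\infty,\infty]$.

\emph{Step 3.} By coercivity, $\bw_n$ is bounded in $L^p((0,1);\Hh^p)$. Along a further subsequence, it converges weakly to some $\bv$, and $\bar\bv=Q$. The initial values of $Y_n$ converge to $\xi$ in $L^p(0,1)$. Therefore, $Y_n$ converges weakly in $L^p(da\otimes\tau\otimes\mathbb P)$ to $X^a_t=\xi(a)+\int_0^tv^a_s\,ds$. The pointwise limit is finite by Fatou's lemma, and it agrees with the weak limit. Thus, $Y_n\to X$ a.e.\ for $da\otimes\tau\otimes\mathbb P$.

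Ioffe's theorem for the running cost and Fatou's lemma for the terminal cost give $\J[\bv]\le c$. Finally, for all $a$ in a set of full measure, $Y^a_n\to X^a$ for a.e.\ $(t,\omega)$. For $a<b$ in this set, $X^a\le X^b$, by the continuity of the paths.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
(i) We apply Proposition \ref{prop:compact} three times. For a minimizing sequence, it gives an ordered minimizer. For minimizers corresponding to supplies $Q_n\to Q$, it gives lower semicontinuity. For a constant sequence $\lambda\mu+(1-\lambda)\mu'$, where $\mu$ and $\mu'$ come from minimizers for $Q$ and $Q'$, it gives convexity.

Let $(\varpi,\bv)$ solve Problem \ref{P2}. Integrating the optimality condition in $a$, we get
\begin{equation}\label{eq:welfare}
\J[\bw]+\langle\varpi,\bar\bw\rangle\ge\J[\bv]+\langle\varpi,Q\rangle\quad\text{for every allocation }\bw.
\end{equation}
Hence, $\J[\bv]=V(Q)<\infty$ and $-\varpi\in\partial V(Q)$.

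Conversely, these two properties imply \eqref{eq:welfare}. Consider the Borel set of pairs $(a,w)\in(0,1)\times\Hh^p$ with
\[
J(\xi(a),w)+\langle\varpi,w\rangle<J(\xi(a),v^a)+\langle\varpi,v^a\rangle.
\]
Suppose that its projection on $(0,1)$ has positive measure. The Jankov--von Neumann theorem gives a measurable selection $a\mapsto w^a$, which is bounded in $\Hh^p$ on some set of positive measure. Replacing $v^a$ by $w^a$ on that set contradicts \eqref{eq:welfare}. Thus, $v^a$ is optimal for a.e.\ $a$.

(ii) By the Hahn--Banach theorem, a convex function that is finite at $Q$ has a subgradient there if and only if \eqref{eq:calm} holds. Density follows from the Br{\o}ndsted--Rockafellar theorem. Under Assumption \ref{A2}, the allocation $v^a=Q$ shows that
\begin{equation}\label{eq:Vbound}
0\le V(Q)\le C(1+|m|_p^p+\|Q\|_p^p).
\end{equation}
A locally bounded convex function has a subgradient at every point.

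(iii) By (i), an allocation that solves Problem \ref{P2} with one price solves it with every other price. Applying Proposition \ref{prop:foc} to a single label, we see that any two prices agree. If Assumption \ref{A4} holds and $m$ has no atoms, then $\xi(a)$ lies outside the countable set of Proposition \ref{prop:cross} for a.e.\ $a$. Hence, the price determines $v^a$.
\end{proof}

We record two bounds for later use. Under Assumption \ref{A2}, let $\varpi$ be a price for $(m,Q)$, and set $M_0=1+|m|_p+\|Q\|_p$. By \eqref{eq:Vbound}, $-\langle\varpi,h\rangle\le V(Q+h)\le CM_0^p$ whenever $\|h\|_p\le M_0$. If $v$ is optimal at $(x,\varpi)$, comparison with the zero control gives $\alpha\|v\|_p^p\le\|\varpi\|_q\|v\|_p+C(1+|x|^p)$. Therefore,
\begin{equation}\label{eq:apriori}
\|\varpi\|_q\le CM_0^{p-1},\qquad \|v\|_p+\Big\|\sup_{t\le T}|X_t|\Big\|_{L^p(\Omega)}\le C(M_0+|x|).
\end{equation}

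\section{The $N$-agent problem}\label{sec:N}

To pass from the continuum to $N$ agents, we choose one label in each interval $I_i=(\frac{i-1}N,\frac iN)$. Since the trajectories are ordered, the errors telescope, as in Koksma's inequality for numerical integration. The next lemma takes the place of the Shapley--Folkman lemma.

\begin{lemma}\label{lem:interlace}
Under Assumption \ref{A2}, let $m$ and $m'$ be supported in $[-R,R]$, and set $M=1+\|Q\|_p+R$. Let $(\varpi,\bv)$ be an ordered solution of Problem \ref{P2} for $(m,Q)$, with trajectories $X^a$. Let $\bw$ be an allocation for $m'$ whose trajectories $Y^a$ are optimal at the price $\varpi$ for a.e.\ $a$. Suppose that, for some $\delta>0$,
\begin{equation}\label{eq:interlace}
X^{a-\delta}\le Y^a\le X^{a+\delta}\quad\text{for a.e.\ }a\text{ with }\delta<a<1-\delta.
\end{equation}
Then, $\big\|\sup_t|\int_0^t(\bar\bw_s-Q_s)\,ds|\big\|_{L^p(\Omega)}\le CM\delta$. Under Assumption \ref{A4}, we also have $\|\bar\bw-Q\|_2\le CM\delta$.
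\end{lemma}

\begin{proof}
We may assume that $\delta\le1/2$. Let $\rho_t=\int_0^1|X^a_t-Y^a_t|\,da$ and $\rho^*=\sup_t\rho_t$. For a.e.\ $a\in(\delta,1-\delta)$, we have $|X^a-Y^a|\le X^{a+\delta}-X^{a-\delta}$. Hence,
\[
\rho_t\le\int_{1-2\delta}^1X^a_t\,da-\int_0^{2\delta}X^a_t\,da+\int_{(0,\delta)\cup(1-\delta,1)}(|X^a_t|+|Y^a_t|)\,da.
\]
By Minkowski's inequality and \eqref{eq:apriori}, $\|\rho^*\|_{L^p(\Omega)}\le CM\delta$. The first claim follows because $|\int_0^t(\bar\bw_s-Q_s)\,ds|\le\rho_t+\rho_0$.

Under Assumption \ref{A4}, we subtract the identities \eqref{eq:foc} for $v^a$ and $w^a$. The price cancels, and we obtain
\[
\theta|v^a_t-w^a_t|\le K|X^a_t-Y^a_t|+|P^{X^a}_t-P^{Y^a}_t|.
\]
Set $\sigma_t=\int_0^1|v^a_t-w^a_t|\,da$. Using the formula for $P$ and integrating in $a$, we get, for a.e.\ $t$,
\[
\theta\sigma_t\le K\,\E\Big[(2+T)\rho^*+\int_t^T\sigma_s\,ds\,\Big|\,\F_t\Big].
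\]
Thus, the integrable function $f(t)=\|\sigma_t\|_{L^2(\Omega)}$ satisfies $f(t)\le CM\delta+C\int_t^Tf(s)\,ds$. By Gronwall's inequality, $f\le CM\delta$ a.e. Since $|\bar\bw-Q|\le\sigma$, the second claim follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
(i) The quantile function of $m_N$ equals $x^i$ on $I_i$. A solution of Problem \ref{P1} gives a solution of Problem \ref{P2} by setting $v^a=v^i$ on $I_i$, so uniqueness follows from Theorem \ref{T1}. Conversely, let $(\varpi,\bv)$ solve Problem \ref{P2}. If $J(x^i,\cdot)$ is convex, the optimal controls at $(x^i,\varpi)$ form a closed convex set. This set contains $v^i=N\int_{I_i}v^a\,da$, and these controls have mean $Q$.

(ii) Sufficiency follows from (i) and Theorem \ref{T1}. For necessity, take $N=1$. Solvability for every $Q$ means that $J(x,\cdot)$ has a supporting affine function at every point. Hence, it is convex.

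(iii) By Theorem \ref{T1}, there is an ordered allocation $\bv$ that solves Problem \ref{P2} with the price $\varpi$. Choose $a_i\in I_i$ in the set of full measure where the trajectories are optimal and ordered. Set $v^i=v^{a_i}$, and let $w^a=v^i$ for $a\in I_i$. Then, $\bar\bw-Q=e$, and \eqref{eq:interlace} holds with $\delta=1/N$. Lemma \ref{lem:interlace} gives both bounds on $e$. By \eqref{eq:upper}, the regret of $v^i-e$ is at most $\frac\Lambda2\|e\|_2^2$.

(iv) Take $p=2$, $T=1$, $L=v^2/2$, and $\Psi(x)=x^2/2+4/(1+x^2)$. Then, $\Psi$ is even, $\Psi(1)=5/2$, $-7\le\Psi''\le3$, and
\[
\frac{x^2}2+\Psi(x)=3+\frac{(x^2-1)^2}{1+x^2}\ge3+(|x|-1)^2.
\]
Set $d^2=\frac1N\sum_i\E(|X^i_1|-1)^2$. Jensen's inequality and Taylor's formula give, respectively,
\[
\frac1N\sum_iJ(0,v^i)\ge3+d^2,\qquad \frac{J(0,e+1)+J(0,e-1)}2\le3+2\|e\|_2^2.
\]
In both averages, the mean control is $e$, so the price terms agree. Therefore, $r\ge d^2-2\|e\|_2^2$. Since $N$ is odd, a sum of $N$ signs has modulus at least one. Comparing each $X^i_1$ with a nearest point of $\{-1,1\}$, we get
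\[
\frac1N\le\Big|\int_0^1e_t\,dt\Big|+\frac1N\sum_i\big||X^i_1|-1\big|.
\]
Hence, $N^{-2}\le2\|e\|_2^2+2d^2\le2r+6\|e\|_2^2$.
\end{proof}

\section{Convergence of the finite market to the continuum market}\label{sec:conv}

To compare two populations, we let the second one trade at the price of the first. This price is then an exact equilibrium price for the second population with a perturbed supply.

\begin{proof}[\bf Proof of Theorem \ref{T3}]
(i) Let $(\varpi,\bv)$ and $(\varpi',\bv')$ solve Problem \ref{P2} for $(m,Q)$ and $(m',Q')$. Apply \eqref{eq:demand} with $x=\xi(a)$ and $x'=\xi'(a)$, and integrate in $a$. If $m=m'$, the last term vanishes, and we get
\begin{equation}\label{eq:lipQ}
\|\varpi[m,Q]-\varpi[m,Q']\|_2\le\Lambda\|Q-Q'\|_2.
\end{equation}
If $Q=Q'$, the first term on the right-hand side integrates to zero. The Cauchy--Schwarz inequality and \eqref{eq:apriori} then give the second estimate.

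(ii) Let $\delta=d_K(m,m')>0$, and let $(\varpi,\bv)$ be an ordered solution for $(m,Q)$, with trajectories $X^a$. Let $\tilde V$ be the function \eqref{eq:V} for $m'$. It is convex and lower semicontinuous, and $\tilde V\ge\alpha\|\cdot\|_2^2-\beta T$. Hence, $\tilde V+\langle\varpi,\cdot\rangle$ has a minimizer, at which $-\varpi$ is a subgradient of $\tilde V$. By Theorem \ref{T1}, there is an allocation for $m'$ whose trajectories $Y^a$ are optimal at $(\xi'(a),\varpi)$ for a.e.\ $a$.

For $\delta<a<1-\delta$, the definition of $d_K$ gives $\xi(a-\delta)\le\xi'(a)\le\xi(a+\delta)$. For these labels, replace $Y^a$ by $(Y^a\vee X^{a-\delta})\wedge X^{a+\delta}$. The new trajectory still starts at $\xi'(a)$, and it is optimal by Remark \ref{rem:lattice}. The resulting allocation $\bw$ satisfies \eqref{eq:interlace}, so
\[
\|\bar\bw-Q\|_2\le C(1+\|Q\|_2+R)\,\delta.
\]
Since $\varpi=\varpi[m',\bar\bw]$, the claim follows from \eqref{eq:lipQ}. For the points $x^i=\xi(a_i)$, we have $d_K(m_N,m)\le1/N$.

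(iii) By (i), $\varpi[m_N,Q]$ is a continuous function of the sample. We may write the sample as $\xi(a_1),\dots,\xi(a_N)$, with independent uniform labels $a_i$. Let $(\varpi,\bv)$ solve Problem \ref{P2} for $(m,Q)$, and set $Q^N=\frac1N\sum_iv^{a_i}$. Almost surely, each $v^{a_i}$ is optimal at $(\xi(a_i),\varpi)$. Thus, $\varpi=\varpi[m_N,Q^N]$ by Theorem \ref{T2}(i). By \eqref{eq:lipQ} and independence,
\[
\mathbf E\|\varpi[m_N,Q]-\varpi\|_2^2\le\Lambda^2\,\mathbf E\|Q^N-Q\|_2^2=\frac{\Lambda^2}N\int_0^1\|v^a-Q\|_2^2\,da,
\]
and \eqref{eq:apriori} gives the stated bound.

To see that the rates are optimal, take $L=v^2/2$, $\Psi=x^2/2$, and $Q=0$. Integrating \eqref{eq:foc} over the labels, we find $\varpi[m,0]=-\int x\,dm$. The left-hand side in (iii) is then $T\operatorname{Var}(m)/N$. If $m$ is uniform on $(0,1)$ and $a_i=(i-\frac14)/N$, then $d_K(m_N,m)=3/(4N)$, and the left-hand side in (ii), with $m'=m_N$, is $\sqrt T/(4N)$.
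\end{proof}

\section{The polynomial model and counterexamples}\label{sec:ex}

\subsection{Polynomial costs}
Criterion \eqref{eq:calm} also applies when Assumption \ref{A2} fails. The next result covers the linear-quadratic costs of \cite[Section 5]{GGR2}, as well as double wells such as $(x^2-1)^2$. Its moment condition holds when $Q$ solves a stochastic differential equation with Lipschitz coefficients of linear growth and a deterministic initial value.

\begin{proposition}
Let $p=2$ and $L(x,v)=\frac c2v^2+U(x)$, where $c>0$, and let $U$ and $\Psi$ be non-negative polynomials. Suppose that $m$ has compact support and that $Q\in\Hh^s$ for all $s<\infty$. Then, Problem \ref{P2} has a solution, and the price is unique. If $U$ and $\Psi$ are convex, the same holds for Problem \ref{P1}.
\end{proposition}

\begin{proof}
Assumptions \ref{A1} and \ref{A3} hold. By Theorems \ref{T1} and \ref{T2}, it suffices to prove that $V(Q)<\infty$ and that \eqref{eq:calm} holds. In this proof, $C$ may depend on $m$ and $Q$, but not on $n$.

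Let $U_n$ be the $C^1$ function that equals $U$ on $[-n,n]$ and is affine on each side of this interval. For large $n$, we have $0\le U_n\le U$, $|U_n'|\le|U'|$, and
\[
U_n'(x)-U_n'(y)\le\int_\R\max(-U'',0)\,dz<\infty\quad\text{for }x\le y.
\]
Define $\Psi_n$ in the same way. The truncated costs satisfy Assumptions \ref{A1}--\ref{A3}. Let $V_n\le V$ be the corresponding function \eqref{eq:V}, and let $(\varpi^n,\bv)$ be an ordered solution for these costs.

For $a<b$ in a set of full measure, \eqref{eq:foc} gives $c(v^b-v^a)=P^{X^a}-P^{X^b}\le C$. Hence, $0\le X^b-X^a\le C$. Since $\int_0^1X^b_t\,db=\int x\,dm+\int_0^tQ_s\,ds$, it follows that
\[
\sup_t|X^a_t|\le Z:=1+C+\int_0^T|Q_s|\,ds\quad\text{for a.e.\ }a.
\]
The variable $Z$ has finite moments of all orders. Let $k\ge1$ bound the degrees of $U$ and $\Psi$. Integrating \eqref{eq:foc} in $a$, we get $|\varpi^n_t+cQ_t|\le C\,\E[Z^k|\F_t]$, so $\|\varpi^n\|_2\le C$. Evaluating the original cost at $\bv$, we get $V(Q)\le V_n(Q)+\epsilon_n<\infty$, where $\epsilon_n=C\,\E[Z^k1_{\{Z>n\}}]\to0$. Therefore,
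\[
V(Q')\ge V_n(Q')\ge V_n(Q)-\langle\varpi^n,Q'-Q\rangle\ge V(Q)-\epsilon_n-C\|Q'-Q\|_2.
\]
Letting $n\to\infty$, we obtain \eqref{eq:calm}.
\end{proof}

\subsection{The role of the assumptions}
Take $p=2$ and $Q=0$. By \eqref{eq:welfare}, which does not use Assumption \ref{A1}, Problem \ref{P2} has no solution when \eqref{eq:V} is not attained.

Convexity in $v$ cannot be dropped. Let $L=(|v|-1)^2+x^2$, $\Psi=0$, and $m=\delta_0$. Two groups that follow opposite fine zigzags show that $V(0)=0$, but no trajectory has zero cost. Coercivity cannot be dropped either. For $L=x^2$, $\Psi=0$, and $m=\frac12(\delta_{-1}+\delta_1)$, fast motions to the origin give $V(0)=0$, which is again not attained. Finally, without differentiability, the price need not be unique. For $L=v^2$, $\Psi=|x|$, and $m=\delta_0$, the zero control is optimal at every constant price in $[-1,1]$.

\subsection{Several commodities}
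For $m=\delta_0$, Problem \ref{P2} also makes sense with vector-valued holdings, supply, and price. The next example shows that a continuum of agents is not enough, by itself, to give an adapted equilibrium. It is modeled on Tsirelson's equation without strong solutions \cite{Ts}.

\begin{proposition}
Let $p=2$ and $T=1$, and let the filtration be generated by a Brownian motion $W$. There are continuous costs on $\R^3$ satisfying Assumptions \ref{A1} and \ref{A2} for which Problem \ref{P2}, with $m=\delta_0$ and $Q=(0,0,W)$, has no solution.
\end{proposition}

\begin{proof}
Write $x=(z,y)$ and $v=(\zeta,\eta)$ in $\mathbb C\times\R$. Define
\[
b(z,y)=6z|z|^{-1/6}+\mathrm i\,yz|z|^{-1/2}\quad\text{for }0<|z|\le1,
\]
with $b(0,y)=0$, and $b(z,y)=b(z/|z|,y)$ for $|z|>1$. Then, $b$ is continuous and $|b|\le6+|y|$. Set
\[
L=|\zeta-b(z,y)|^2+\eta^2+2y^2,\qquad\Psi=(|z|-1)^2.
\]
These costs have quadratic growth, $L$ is convex in $v$, and $L\ge\frac12|v|^2-72$.

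Let $Y_t=\int_0^tW_s\,ds$. By Jensen's inequality, $V(Q)\ge c_0:=\E\int_0^1(W_t^2+2Y_t^2)\,dt$. For $0<\epsilon<1$, the trajectories
\[
y^a=Y,\qquad z^a_t=t^6\exp\Big(2\pi\mathrm i a+\mathrm i\int_\epsilon^{t\vee\epsilon}s^{-3}Y_s\,ds\Big)
\]
have demand $Q$ and cost $c_0+\E\int_0^\epsilon t^6Y_t^2\,dt$. Hence, $V(Q)=c_0$.

A solution of Problem \ref{P2} would attain this value, by \eqref{eq:welfare}. Almost every agent would then follow an adapted trajectory with $y=Y$, $\dot z=b(z,Y)$, and $|z_1|=1$. Solving backward in polar coordinates, we find $|z_t|=t^6$ and
\[
z_1=\epsilon^{-6}z_\epsilon\exp\Big(\mathrm i\int_\epsilon^1t^{-3}Y_t\,dt\Big)=G_\epsilon\exp\Big(\mathrm i\int_\epsilon^1g(s)\,dW_s\Big).
\]
Here, $G_\epsilon$ is $\F_\epsilon$-measurable, $|G_\epsilon|=1$, and $g(s)=\int_s^1(t-s)t^{-3}dt=(1-s)^2/(2s)$. Since $g\notin L^2(0,1)$, every real $f\in L^2(0,1)$ satisfies
\[
\Big|\E\Big[z_1\exp\Big(\mathrm i\int_0^1f\,dW\Big)\Big]\Big|\le\exp\Big(-\frac12\int_\epsilon^1(f+g)^2ds\Big)\to0\quad\text{as }\epsilon\to0.
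\]
The variables $\exp(\mathrm i\int_0^1f\,dW)$ span a dense subspace of $L^2(\F_1;\mathbb C)$. Thus, $z_1=0$, which contradicts $|z_1|=1$.
\end{proof}

\section{Conclusions and further directions}

For one commodity and a continuum of agents, the existence and uniqueness of the price do not require convexity in the state. For $N$ agents, convexity of $J(x,\cdot)$ is exactly the condition for solvability with all data. Without it, and for smooth costs and bounded initial holdings, the total excess demand can still be kept bounded as $N$ grows. For smooth costs, the finite-market price converges at the rate $N^{-1/2}$ for sampled holdings, and at the rate $N^{-1}$ for holdings placed at the quantiles of a compactly supported law.

Some questions remain. Our existence theorem holds for one commodity and fails for three, and we have not settled the case of two. We do not know whether the H\"older exponent for $W_2$ in Theorem \ref{T3}(i) is optimal. Finally, idiosyncratic noise destroys the order of the trajectories, so a non-convex version of the model in \cite{FT2} would need a different argument.

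\end{document}
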